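\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of Yamauchi's modularity theorem\\ for generalized theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yamauchi's theorem says that the generalized theta functions of a $C_2$-cofinite vertex operator algebra transform under $SL_2(\Z)$ by the same matrices as its twisted trace functions. We show that a generalized theta function is the trace function evaluated on $e^Da$, for one explicit operator $D$ that is linear in Heisenberg modes. The transformation law follows because $D$ is modular covariant. Convergence follows from two elementary estimates. The proof uses no $n$-point functions, spanning set theorem or regularity theorem, and it does not assume Miyamoto's special case.
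\end{abstract}

\section{Introduction}

\subsection*{The statement}

Let $V$ be a $C_2$-cofinite vertex operator algebra of CFT type, with conformal vector $\omega$ and central charge $c$. Let $g,h$ be commuting automorphisms of finite order. Let $\h\subset V_1$ be a complex subspace, fixed pointwise by $g$ and $h$, such that for all $x,y\in\h$
\[
L(1)x=0,\qquad x_{(0)}y=0,\qquad x_{(0)}\text{ is semisimple on }V .
\]
Write $x_{(1)}y=\langle x,y\rangle\mathbf 1$ and $\sigma(x)=e^{-2\pi i x_{(0)}}$. Call $x$ \emph{rational} if $\sigma(x)$ has finite order. Call $a\in V$ \emph{homogeneous} if it is a joint eigenvector of the commuting operators $L(0)$, $g$, $h$ and $x_{(0)}$ $(x\in\h)$. Such vectors span $V$. The \emph{charge} $\mu_a\in\h^*$ of $a$ is defined by $x_{(0)}a=\mu_a(x)a$.

We follow the conventions of \cite[\S\S2, 4]{Y}. If $ga=e^{2\pi i m}a$, the modes $a_{(n)}$ on a $g$-twisted module are indexed by $n\in m+\Z$; all other modes are taken to be $0$. A \emph{$(g,h)$-module} will mean an irreducible ordinary $g$-twisted module $W$ with an invertible operator $\phi$ such that $\phi Y_W(a,z)\phi^{-1}=Y_W(ha,z)$. Its trace function is
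\[
T_W(a,\tau)=\tr_W\, a_{(\wt a-1)}\,\phi^{-1}q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},\quad \tau\in\HH,
\]
and $\mathcal C_1(g,h)$ is the span of these functions. For $u\in\h$, Li's operator is
\[
\Delta(u,z)=z^{u_{(0)}}\exp\Big(-\sum_{n\ge1}\frac{u_{(n)}}{n}(-z)^{-n}\Big)
=z^{u_{(0)}}\sum_{s\ge0}p_sz^{-s},
\]
where $p_s=p_s(u_{(1)},u_{(2)},\dots)$. For $u,v\in\h$, the \emph{generalized theta function} is
\begin{equation}\label{Z}
Z_W(a;u,v;\tau)=e^{\pi i\langle u,v\rangle}\sum_{s\ge0}
\tr_W\,(p_sa)_{(\wt a+\mu_a(u)-s-1)}\,e^{2\pi i v_{(0)}}\phi^{-1}
q^{L(0)+u_{(0)}+\frac12\langle u,u\rangle-\frac c{24}} .
\end{equation}
Both functions are extended linearly from homogeneous $a$. A trace is the sum of the traces of the diagonal blocks, taken over the joint eigenspaces of $L(0)$ and $\h$.

With $\xi=\log(1+z)$, Zhu's square-bracket operators \cite{Z} on $V$ are
\[
x[k]=\Res_z\,\xi^k\,Y(x,z)\quad(x\in\h,\ k\in\Z),\qquad
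L[0]=\Res_z\,(1+z)\,\xi\, Y(\omega,z).
\]
The operator $L[0]$ is diagonalizable, with integer eigenvalues denoted $\wt[a]$.

\begin{theorem}
Let $W$ be a $(g,h)$-module.
\begin{enumerate}
\item[(a)] For each $a\in V$, the series $Z_W(a;u,v;\tau)$ converges absolutely and locally uniformly to a holomorphic function of $(u,v,\tau)\in\h\times\h\times\HH$.
\item[(b)] If $u,v$ are rational, then $Z_W(\,\cdot\,;u,v;\,\cdot\,)\in\mathcal C_1(g\sigma(u),h\sigma(v))$.
\item[(c)] Let $\rho=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL_2(\Z)$ and $J=\gamma\tau+\delta$. Suppose that finitely many $(g^\alpha h^\gamma,g^\beta h^\delta)$-modules $W^\nu$ and constants $A_\nu$ satisfy
\begin{equation}\label{DLM}
T_W(J^{-L[0]}a,\rho\tau)=\sum_\nu A_\nu\,T_{W^\nu}(a,\tau)\qquad(a\in V,\ \tau\in\HH).
\end{equation}
Then, with the same constants, for all $u,v\in\h$,
\[
Z_W(J^{-L[0]}a;u,v;\rho\tau)=\sum_\nu A_\nu\,
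Z_{W^\nu}(a;\alpha u+\gamma v,\beta u+\delta v;\tau).
\]
\end{enumerate}
\end{theorem}

This contains Yamauchi's main theorem \cite[Theorem 1]{Y}. There $u,v$ are mutually commutative rational semisimple primary vectors fixed by $g$ and $h$, so we may take $\h=\C u+\C v$. He also assumes that $V$ is $k$-rational for all $k\in\langle g,h\rangle$. Under that assumption \eqref{DLM} holds by the theorem of Dong, Li and Mason \cite{DLM}, and it is the definition of his constants $A_{ij}(\rho,(g,h))$.

\subsection*{Previous proofs}

Miyamoto \cite{M} proved (c) for $g=h=1$ and $a=\mathbf 1$. He expanded the theta function in $n$-point functions and evaluated sums over involutions.

Yamauchi's proof is the only one I know that addresses the full twisted statement. He proves a twisted version of the spanning set theorem \cite{GN,B}, deduces twisted regularity by the method of \cite{ABD}, and applies \cite{DLM} to the pair $(g\sigma(u),h\sigma(v))$. He then identifies the resulting matrix by setting $a=\mathbf 1$ and adapting Zhu's $n$-point recursion and Miyamoto's computation. As written, this last step needs the functions with $a=\mathbf 1$ to be linearly independent, which they need not be. In the related theorem of Arakawa and van Ekeren \cite{AE}, such independence is a hypothesis.

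Krauel \cite{K} proved (c) for $g=h=1$, all $a$ and complex $u,v$ by extending Miyamoto's combinatorics, with convergence as a hypothesis. Convergence for untwisted modules is treated in \cite{DLiuMa} for $a=\mathbf 1$. For general $a$ and strongly regular $V$, it is treated in \cite{KM} away from certain torsion points, using differential equations over a Noetherian ring of quasi-Jacobi forms. The papers \cite{HE,AEL} obtain Jacobi invariance for other classes of vertex algebras from flat connections on sheaves of conformal blocks.

\subsection*{What is new}

Our proof of (c) rests on the formula
\begin{equation}\label{exp}
Z_W(a;u,v;\tau)=\sum_{k\ge0}\frac1{k!}\,T_W\big(D(u,v;\tau)^k a,\tau\big).
\end{equation}
The operator $D$, defined in \eqref{D}, is independent of $W$ and is modular covariant. This replaces the $n$-point functions and their combinatorics, and it treats all $a$ at once.

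A count of the degree of a polynomial (Lemma \ref{charge}) replaces the spanning set and regularity theorems. A direct estimate of coefficients (Lemma \ref{growth}) replaces the modular differential equations. The result is slightly stronger than Yamauchi's: $u,v$ may be complex in (a) and (c), and rationality of $V$ is needed only to supply \eqref{DLM}.

The proof of the Theorem quotes two results. One is the classical transformation law of the Eisenstein series. The other, used only for (b), is Li's result that twisting by $\Delta(u,z)$ gives a weak module.

Several ingredients are known, and we reprove them. Lemma \ref{rec} is the simplest case of Zhu's recursion \cite{Z}, in the form given in \cite{KM}. The identity $\Delta(u,1)=e^{u[1]}$ appears in \cite{K,AE}. Taylor expansion in the currents goes back to \cite{M}; see also \cite[Appendix B]{BDFK}. Lemma \ref{charge} combines the weight filtration of \cite{GN} with dual polynomials in the style of \cite{FS}. Lemma \ref{growth} is a coefficientwise version of Zhu's convergence argument. The use of $\Delta(u,z)$ in (b) is Yamauchi's.

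\section{Mode identities}

Fix a $(g,h)$-module $(W,\phi)$, and let $M$ be the order of $g$. On $W$ write $a_j=a_{(\wt a-1+j)}$, extended linearly in $a$. Let $\kappa$ be the lowest weight of $W$, and let $w$ be a joint eigenvector of $\h$ of weight $\kappa$. Since $w$ generates $W$,
\[
W=\bigoplus_{n\in\frac1M\Z_{\ge0},\ \lambda\in\h^*}W_{n,\lambda},
\qquad a_jW_{n,\lambda}\subset W_{n-j,\lambda+\mu_a},
\]
where $L(0)=n+\kappa$ and $x_0=\lambda(x)$ on $W_{n,\lambda}$. We call $n$ the \emph{level}. Each level is finite-dimensional, and $\phi$ preserves each $W_{n,\lambda}$.

Let $a,b$ be homogeneous, with $ga=e^{2\pi im}a$. In components, the twisted Jacobi identity says that for $l\in\Z$ and $p\in\frac1M\Z$,
\[
\sum_{s\ge0}\binom{\wt a-1+m}{s}(a_{(l+s)}b)_p
=\sum_{s\ge0}(-1)^s\binom ls\big(a_{m+l-s}\,b_{p-m-l+s}-(-1)^l\,b_{p-m-s}\,a_{m+s}\big).
\]
The case $l=0$ gives, for $j\in m+\Z$,
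\begin{equation}\label{comm}
[a_j,b_{p-j}]=\sum_{s\ge0}\binom{\wt a-1+j}{s}(a_{(s)}b)_p .
\end{equation}
Now choose $0<m\le1$. Let $\no{a_jb_k}$ mean $a_jb_k$ if $j\le0$, and $b_ka_j$ if $j>0$. The cases $l=-1$ and $l=-2$ read
\begin{align}
(a*b)_p&=\sum_{j\in m+\Z}\no{a_jb_{p-j}},
& a*b&:=\sum_{s\ge0}\tbinom{\wt a-1+m}{s}a_{(s-1)}b,\label{star}\\
(a\circ b)_p&=\sum_{j\in m+\Z}(m-1-j)\,\no{a_jb_{p-j}},
& a\circ b&:=\sum_{s\ge0}\tbinom{\wt a-1+m}{s}a_{(s-2)}b.\label{circ}
\end{align}
The sums over $j$ are finite on each level. \emph{There is no $j=0$ term in \eqref{circ}}, because $0\in m+\Z$ forces $m=1$.

By $C_2$-cofiniteness there is a $d$ such that $V_k\subset C_2(V)$ for all $k>d$. Since $a\circ b$ equals $a_{(-2)}b$ plus terms of lower weight, we obtain:
\begin{itemize}
\item[(C)] Every vector of weight $k>d$ is a linear combination of vectors of lower weight and of vectors $a\circ b$, with $a,b$ homogeneous and $\wt a+\wt b=k-1$.
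\end{itemize}

For an operator $X$ on $W$, let $\tr_{n,\lambda}(X)$ be the trace of the diagonal block of $X\phi^{-1}$ on $W_{n,\lambda}$; it is $0$ for $n<0$. Write $ha=\theta a$, so that $|\theta|=1$. Cyclicity of the trace gives
\[
\tr_{n,\lambda}(b_{-j}a_j)=\theta\,\tr_{n-j,\lambda+\mu_a}(a_jb_{-j}).
\]
Use $a_jb_{-j}-b_{-j}a_j=[a_j,b_{-j}]$ and iterate until the level is negative. For $j\ne0$ with sign $\epsilon$, this yields
\begin{equation}\label{cyc}
\tr_{n,\lambda}(\no{a_jb_{-j}})
=\epsilon\sum_{k\ge1}\theta^{\epsilon k}\,
\tr_{n-k|j|,\,\lambda+\epsilon k\mu_a}\big([a_j,b_{-j}]\big).
\end{equation}

\section{Two estimates, and the proofs of (a) and (b)}

Fix a norm on $\h^*$.

\begin{lemma}\label{charge}
There is a constant $C$ such that $|\lambda|\le C(1+\sqrt n)$ whenever $W_{n,\lambda}\neq0$.
\end{lemma}

\begin{proof}
Let $\ell$ be a nonzero linear form on $W_{n,\lambda}$, extended by zero to the other summands. The \emph{words} $a^1_{-j_1}\cdots a^k_{-j_k}w$, with all $a^s$ homogeneous, span $W$. Among the words not killed by $\ell$, choose one with least total weight $\sum_s\wt a^s$ and, subject to that, least length $k$. Fix its vectors $a^1,\dots,a^k$.

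Every $a^s$ has weight at most $d$. Otherwise (C) and \eqref{circ} would express the word through words of smaller total weight. So the charges of the $a^s$ lie in a fixed finite set. Since $\lambda$ is their sum plus the charge of $w$, it suffices to prove that $\binom k2\le Mn$.

Let the indices vary, and put
\[
P(z_1,\dots,z_k)=\sum_{j_1,\dots,j_k}\ell\big(a^1_{-j_1}\cdots a^k_{-j_k}w\big)\,z_1^{Mj_1}\cdots z_k^{Mj_k}.
\]
By \eqref{comm}, commutators lower the total weight, so the modes inside $\ell$ may be permuted freely. In particular a coefficient vanishes if some $j_s<0$, since then $a^s_{-j_s}w=0$. It also vanishes unless $\sum_s j_s=n$. Thus $P$ is a nonzero polynomial of degree $Mn$.

By \eqref{star}, the coefficients of $P|_{z_1=z_2}$ are the numbers
\[
\ell\big((a^1*a^2)_{-p}\,a^3_{-j_3}\cdots a^k_{-j_k}w\big).
\]
They vanish, because they involve only shorter words of no greater total weight. The same holds for every pair of variables. Hence $\prod_{s<t}(z_s-z_t)$ divides $P$, and $\binom k2\le Mn$.
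\end{proof}

\begin{lemma}\label{growth}
For every $a\in V$ and $0<r<1$, the numbers $r^n\sum_\lambda|\tr_{n,\lambda}(a_0)|$ are bounded in $n$.
\end{lemma}

\begin{proof}
For $N\in\frac1M\Z_{\ge0}$ define seminorms
\[
|X|_N=r^N\sum_\lambda|\tr_{N,\lambda}(X)|,\qquad \|X\|_N=\max_{n\le N}|X|_n .
\]
All constants below are independent of $N$. For homogeneous $a,b$ and $j\neq0$, \eqref{cyc} gives
\[
\|\no{a_jb_{-j}}\|_N\le\frac{r^{|j|}}{1-r^{|j|}}\,\big\|[a_j,b_{-j}]\big\|_N .
\]
The sum in \eqref{comm} is finite, and its coefficients are polynomials in $j$. Therefore
\begin{equation}\label{est}
\sum_{j\ne0}(1+|j|)\,\|\no{a_jb_{-j}}\|_N\le C_{a,b}\sum_{s\ge0}\|(a_{(s)}b)_0\|_N .
\end{equation}

Let $\mathcal B$ be a homogeneous basis of $V_0\oplus\dots\oplus V_d$, and put $K_N=\max_{b\in\mathcal B}\|b_0\|_N$. Since \eqref{circ} has no $j=0$ term, the right side of \eqref{est} bounds $\|(a\circ b)_0\|_N$, and it involves only vectors of weight less than $\wt a+\wt b$. So (C) and induction on the weight give
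\begin{equation}\label{dom}
\|a_0\|_N\le C_aK_N\qquad\text{for every }a\in V.
\end{equation}

It remains to bound $K_N$. In \eqref{star} take $a=\omega$, $p=0$ and $b\in\mathcal B$. The $j=0$ term is $L(0)b_0$. The left side and the sum of the other terms are bounded by \eqref{est} and \eqref{dom}. Hence
\[
|N+\kappa|\cdot|b_0|_N=|L(0)b_0|_N\le CK_N .
\]
For large $N$ this gives $|b_0|_N\le K_N/2$ for all $b\in\mathcal B$. Then $K_N\le\max(K_{N-1/M},K_N/2)$, so $K_N\le K_{N-1/M}$. Thus $K_N$ is bounded.
\end{proof}

\begin{proof}[Proof of (a)]
For $y\in\h$ put
\[
F(a;y,\tau)=\sum_{n,\lambda}\tr_{n,\lambda}(a_0)\,e^{2\pi i\lambda(y)}q^{n+\kappa-c/24}.
\]
On a compact subset of $\h\times\HH$ choose $r_0,r$ with $|q|\le r_0<r<1$. By Lemmas \ref{charge} and \ref{growth}, the series is dominated there by $C\sum_ne^{C\sqrt n}(r_0/r)^n<\infty$. So it converges absolutely and locally uniformly, and $F(a;0,\tau)=T_W(a,\tau)$.

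Since $u[1]=\sum_{n\ge1}(-1)^{n-1}u_{(n)}/n$, we have $\sum_sp_s=e^{u[1]}$. Also $p_s$ lowers weight by $s$ and preserves charge. So the operator inserted in \eqref{Z} is $(e^{u[1]}a)_{\mu_a(u)}$, and
\begin{equation}\label{ZF}
Z_W(a;u,v;\tau)=e^{\pi i\langle u,v+\tau u\rangle}\,F\big(e^{u[1]}a;\,v+\tau u,\,\tau\big).
\end{equation}
Indeed, if $\mu_a=0$ the two series agree term by term. If $\mu_a\ne0$, the inserted operators shift the charge, so every term on both sides is zero. Since $e^{u[1]}a$ is a polynomial in $u$, (a) follows.
\end{proof}

\begin{proof}[Proof of (b)]
For rational $u\in\h$, Li \cite[Proposition 5.4]{L} shows that $\widetilde W=(W,Y_W(\Delta(u,z)\,\cdot\,,z))$ is a weak $g\sigma(u)$-twisted module. It has the same submodules as $W$, because $\Delta(u,z)^{-1}=\Delta(-u,z)$. So it is irreducible.

We have $\Delta(u,z)\omega=\omega+uz^{-1}+\frac12\langle u,u\rangle\mathbf 1z^{-2}$, so the grading operator of $\widetilde W$ is $L(0)+u_0+\frac12\langle u,u\rangle$. By Lemma \ref{charge} it acts on $W_{n,\lambda}$ as a scalar $n+O(1+\sqrt n)$. Its eigenspaces are therefore finite-dimensional, and the real parts of its eigenvalues are bounded below. So $\widetilde W$ is ordinary.

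Both $h$ and $\sigma(v)$ commute with $\Delta(u,z)$. Hence $\widetilde\phi=\phi\,e^{-2\pi iv_0}$, with $v_0$ the original operator on $W$, makes $\widetilde W$ a $(g\sigma(u),h\sigma(v))$-module. Definition \eqref{Z} now reads $Z_W(a;u,v;\tau)=e^{\pi i\langle u,v\rangle}T_{\widetilde W}(a,\tau)$.
\end{proof}

\section{The transformation law}

For $x\in\h$ and $f\in\C((z))$ write $x\{f\}=\Res_zf(z)Y(x,z)$, so that $x[k]=x\{\xi^k\}$. The relations $[x_{(m)},y_{(n)}]=m\delta_{m+n,0}\langle x,y\rangle$ and $[L(m),x_{(n)}]=-nx_{(m+n)}$ give
\[
[x\{f_1\},y\{f_2\}]=\langle x,y\rangle\Res_z f_1'f_2,\qquad
[L[0],x\{f\}]=-x\{(1+z)\xi f'\}.
\]
In particular,
\begin{equation}\label{heis}
[x[m],y[n]]=m\delta_{m+n,0}\langle x,y\rangle,\qquad J^{-L[0]}\,x[n]\,J^{L[0]}=J^n\,x[n].
\end{equation}
The Eisenstein series and their classical transformation law are, for $k\ge1$,
\begin{equation}\label{Eis}
E_{2k}(\tau)=-\frac{B_{2k}}{(2k)!}+\frac2{(2k-1)!}\sum_{j\ge1}\frac{j^{2k-1}q^j}{1-q^j},
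\qquad
E_{2k}(\rho\tau)=J^{2k}E_{2k}(\tau)-\delta_{k,1}\frac{\gamma J}{2\pi i},
\end{equation}
where the $B_{2k}$ are the Bernoulli numbers. Define operators on $V$ by
\begin{equation}\label{D}
R_x(\tau)=x[-1]-\sum_{k\ge1}E_{2k}(\tau)\,x[2k-1],\qquad
D(u,v;\tau)=u[1]+2\pi i\,R_{v+\tau u}(\tau).
\end{equation}
The sum is finite on each vector.

\begin{lemma}[Zhu's recursion]\label{rec}
Let $\partial_x$ be the derivative with respect to $y$ in the direction $x\in\h$. For all $b\in V$,
\[
\partial_xF(b;y,\tau)=2\pi i\,F(R_x(\tau)b;y,\tau).
\]
\end{lemma}

\begin{proof}
We omit $y,\tau$ from the notation. Since $1+z=e^\xi$, \eqref{comm} and \eqref{star} give
\begin{gather*}
[x_j,b_{-j}]=\big(x\{e^{j\xi}\}b\big)_0=\sum_{s\ge0}\frac{j^s}{s!}(x[s]b)_0,\\
x*b=x\Big\{\frac{e^\xi}{e^\xi-1}\Big\}b
=\Big(x[-1]+\tfrac12x[0]+\sum_{k\ge1}\frac{B_{2k}}{(2k)!}x[2k-1]\Big)b .
\end{gather*}
Take traces in $(x*b)_0=x_0b_0+\sum_{j\ne0}\no{x_jb_{-j}}$, and apply \eqref{cyc} with $\theta=1$ and $\mu_x=0$. We get
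\[
F(x*b)=\frac1{2\pi i}\,\partial_xF(b)
+\sum_{j\ge1}\frac{q^j}{1-q^j}\sum_{s\ge0}\frac{j^s-(-j)^s}{s!}\,F(x[s]b).
\]
Also $F(x[0]b)=0$, because $x[0]=x_{(0)}$ and $F$ vanishes on vectors of nonzero charge. Substituting the formula for $x*b$ and using the definition of $E_{2k}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of (c)]
\emph{Step 1: the exponential formula.} Fix $u,v,\tau$, and write $y=v+\tau u$ and $D=D(u,v;\tau)$. By (a) and \eqref{ZF},
\[
f_a(t):=Z_W(a;tu,tv;\tau)=e^{\pi it^2\langle u,y\rangle}F\big(e^{tu[1]}a;ty,\tau\big)
\]
is an entire function of $t$, with $f_a(0)=T_W(a,\tau)$. By \eqref{heis}, $[u[1],D]=2\pi i\langle u,y\rangle$, and so
\[
e^{tu[1]}D=\big(2\pi it\langle u,y\rangle+D\big)e^{tu[1]}.
\]
The product rule and Lemma \ref{rec} now give
\[
f_a'(t)=e^{\pi it^2\langle u,y\rangle}
F\Big(\big(2\pi it\langle u,y\rangle+u[1]+2\pi iR_y(\tau)\big)e^{tu[1]}a;\,ty,\tau\Big)=f_{Da}(t).
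\]
Hence $f_a^{(k)}(0)=T_W(D^ka,\tau)$. The Taylor series of $f_a$, evaluated at $t=1$, is \eqref{exp}. The same formula holds for each $W^\nu$, since $g^\alpha h^\gamma$ and $g^\beta h^\delta$ also fix $\h$.

\smallskip
\emph{Step 2: covariance of $D$.} Put $u'=\alpha u+\gamma v$, $v'=\beta u+\delta v$ and $y'=v'+\tau u'$. Using $\alpha\delta-\beta\gamma=1$, we have
\[
v+(\rho\tau)u=J^{-1}y',\qquad u+\gamma y'=Ju'.
\]
So \eqref{Eis} and \eqref{heis} give
\begin{align*}
D(u,v;\rho\tau)
&=(u+\gamma y')[1]+2\pi i\Big(J^{-1}y'[-1]-\sum_{k\ge1}J^{2k-1}E_{2k}(\tau)\,y'[2k-1]\Big)\\
&=J^{-L[0]}\,D(u',v';\tau)\,J^{L[0]} .
\end{align*}
Here the term $\gamma y'[1]$ comes from the anomalous term of $E_2$.

\smallskip
\emph{Step 3: conclusion.} Write $D'=D(u',v';\tau)$. Apply \eqref{exp} with Step 2, then \eqref{DLM} to each vector $(D')^ka$, and then \eqref{exp} again:
\begin{align*}
Z_W(J^{-L[0]}a;u,v;\rho\tau)
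&=\sum_{k\ge0}\frac1{k!}\,T_W\big(J^{-L[0]}(D')^ka,\rho\tau\big)\\
&=\sum_\nu A_\nu\sum_{k\ge0}\frac1{k!}\,T_{W^\nu}\big((D')^ka,\tau\big)
=\sum_\nu A_\nu\,Z_{W^\nu}(a;u',v';\tau).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness, \emph{Trans. Amer. Math. Soc.} 356 (2004); arXiv:math/0204021.

\bibitem{AE} T. Arakawa and J. van Ekeren, Modularity of relatively rational vertex algebras and fusion rules of principal affine $W$-algebras, \emph{Comm. Math. Phys.} 370 (2019); arXiv:1612.09100.

\bibitem{AEL} T. Arakawa, J. van Ekeren and Hao Li, Modular invariance of characters of quasi-lisse vertex algebras, arXiv:2605.29921.

\bibitem{BDFK} N. Benjamin, E. Dyer, A. L. Fitzpatrick and S. Kachru, Universal bounds on charged states in 2d CFT and 3d gravity, arXiv:1603.09745.

\bibitem{B} G. Buhl, A spanning set for VOA modules, \emph{J. Algebra} 254 (2002); arXiv:math/0111296.

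\bibitem{DLM} C. Dong, Haisheng Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine, \emph{Comm. Math. Phys.} 214 (2000), 1--56.

\bibitem{DLiuMa} C. Dong, K. Liu and X. Ma, Elliptic genus and vertex operator algebras, arXiv:math/0201135.

\bibitem{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem{GN} M. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite $W$-algebras, \emph{Comm. Math. Phys.} 238 (2003), 305--331.

\bibitem{HE} R. Heluani and J. van Ekeren, Characters of topological $N=2$ vertex algebras are Jacobi forms on the moduli space of elliptic supercurves, arXiv:1405.6128.

\bibitem{K} M. Krauel, One-point theta functions for vertex operator algebras, arXiv:1612.02117.

\bibitem{KM} M. Krauel and G. Mason, Jacobi trace functions in the theory of vertex operator algebras, arXiv:1309.5720.

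\bibitem{L} Haisheng Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} 193 (1996), 203--236.

\bibitem{M} M. Miyamoto, A modular invariance on the theta functions defined on vertex operator algebras, \emph{Duke Math. J.} 101 (2000), 221--236.

\bibitem{Y} H. Yamauchi, Modularity on vertex operator algebras arising from semisimple primary vectors, \emph{Internat. J. Math.} 15 (2004); arXiv:math/0209026.

\bibitem{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} 9 (1996), 237--302.

\end{thebibliography}
\end{document}
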